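# Sharp disorder threshold for quantized transport in a slowly driven Floquet chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the long-time pumped charge of the disordered Rice–Mele chain has a sharp threshold in the limit of slow driving. The critical disorder equals the smallest gap of the clean cycle. Below it, the flux-averaged charge is quantized on rings whose length is exponential in the period. Above it, all Floquet states are localized on a length at most polynomial in the period, and the charge vanishes on longer rings. For a topologically trivial cycle the polynomial bound holds at every nonzero disorder. Just above threshold, pumping survives on a length that diverges faster than any power of the distance to the threshold.

***Introduction.*** A slowly driven one-dimensional insulator transports an integer charge per cycle, and weak disorder does not change this integer [1,2]. At finite frequency and over many cycles, the current is controlled by the Floquet states [3,4]. Their spatial extent decides whether a disordered pump can run indefinitely.

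Wauters *et al.* [5] studied this question numerically in the Rice–Mele model [6]. For a topological cycle they reported a localization transition of the Floquet states at disorder $W\simeq3.5J_0$, with an exponent close to 2. For a trivial cycle they found no transition. Ref. [7] examined the same breakdown through the instantaneous states.

Two later works concluded that pumping stops in an infinite chain at any finite period $\tau$, but they disagree on the relevant length. Grabarits *et al.* [8] fitted a power of $\tau$ and left its explanation open. Vuina *et al.* [9] used a Landau–Zener model to predict a length exponential in $\tau$ below a gap-closing disorder $W_c$, for which they quote $3.16J_0$. Above it they predicted a length $\exp(\mathrm{const}/\sqrt{W-W_c})$. The rigorous localization theorem of Ref. [10] requires strong disorder and a frequency above a threshold, so it does not reach the slow limit.

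Here we locate the threshold exactly and prove that it separates exponential from polynomial behavior. The main new step is a construction of rare disorder configurations that stop the current at all quasienergies at once. The only obstruction to this construction is the Chern number at half filling, and we show that it can be removed as soon as the disorder is able to close the gap.

***Model.*** Set $\hbar=1$, $s=\omega t$ and $\tau=2\pi/\omega$. The single-particle Hamiltonian is

$$
(H_V(s)\psi)_x=-w_x\psi_{x+1}-w_{x-1}\psi_{x-1}+[V_x-(-1)^x\Delta(s)]\psi_x ,\tag{1}
$$

with $w_x=J_1(s)$ for odd $x$ and $w_x=J_2(s)$ for even $x$. The $V_x$ are independent and uniform in $[-W/2,W/2]$, and $[\,\cdot\,]_{av}$ is the average over them. The *topological cycle* is

$$
J_{1,2}=J_0\pm\delta_0\sin s,\qquad \Delta=\Delta_0\cos s,\qquad 0<\delta_0<J_0,\quad\Delta_0>0 .
$$

A *trivial cycle* is any choice of trigonometric polynomials $J_{1,2}>0$ and $\Delta$ such that $(J_1-J_2,\Delta)$ neither touches nor winds around the origin.

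Take a ring of even length $L\ge4$ with a phase twist $\theta$ on one bond. The current through that bond is $\mathrm J=\partial_\theta H$, and $\langle\cdot\rangle_\theta$ is the average over the twist. We orient the ring so that the clean topological cycle has Chern number $+1$.

Start from the half-filled ground state, and let $Q_M$ be the charge per cycle averaged over $M$ cycles. Its limit is the diagonal-ensemble charge [3–5]

$$
Q_d=\lim_{M\to\infty}Q_M=\sum_\alpha n_\alpha Q_\alpha .
$$

Here $n_\alpha\in[0,1]$ is the occupation of the Floquet mode $\phi_\alpha$ with quasienergy $\epsilon_\alpha$, and $Q_\alpha$ is the charge it carries per cycle. Degenerate modes are chosen to diagonalize this charge. We measure localization by

$$
\Gamma(x,y)=\sum_\alpha\sqrt{p_\alpha(x)p_\alpha(y)}\le1,\qquad p_\alpha(x)=\frac1\tau\int_0^\tau|\phi_\alpha(x,t)|^2dt .
$$

Below, $c$ and $C$ are positive constants that may depend on the cycle and on $W$, but not on $\omega$ or $L$.

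The charge $Q_\alpha$ is the same through every bond, so $|Q_\alpha|\le C\tau[p_\alpha(x)+p_\alpha(x+1)]$ for all $x$. Taking the geometric mean over two bonds $\beta,\beta'$ gives

$$
|Q_d|\le C\tau\sum_{x\in\beta,\;y\in\beta'}\Gamma(x,y).\tag{2}
$$

***Results.*** The smallest gap of the clean topological cycle is

$$
W_c=2\min(\Delta_0,2\delta_0).
$$

**Theorem.** *Fix the cycle and $W$. The following hold for all sufficiently small $\omega$.*

*(a) Let the cycle be topological and $W<W_c$. For every realization, every $L\le e^{c/\omega}$ and any two bonds,*

$$
|\langle Q_d\rangle_\theta-1|\le C\omega,\qquad \sum_{x\in\beta,\;y\in\beta'}\langle\Gamma(x,y)\rangle_\theta\ge c\,\omega .\tag{3}
$$

*(b) Let the cycle be topological and $W>W_c$, or trivial and $W>0$. There is $K<\infty$, independent of $\omega$, such that for all $L$, all $\theta$ and all sites $x,y$ at distance $d$,*

$$
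[\Gamma(x,y)]_{av}\le e^{1-\omega^Kd},\qquad [\,|Q_d|\,]_{av}\le C\tau e^{-\omega^KL/2}.\tag{4}
$$

*On the infinite chain the propagator obeys $[\sup_t|\langle x|U(t,0)|y\rangle|]_{av}\le C\tau e^{-\omega^Kd}$.*

*(c) Let the cycle be topological. There is $c_1>0$, depending only on the cycle, with the following property. If $0<W-W_c<c_1$ and $(W-W_c)^{-1/2}\le L\le e^{c/\omega}$, then (3) holds with probability at least $1-L\,e^{-c_1/\sqrt{W-W_c}}$.*

Thus, if $\omega\to0$ and $L\to\infty$ with $\ln\tau\ll\ln L\ll\tau$, the averaged charge of the topological cycle converges to a step: it tends to 1 for $W<W_c$ and to 0 for $W>W_c$.

For the parameters $\delta_0=0.5J_0$ and $\Delta_0=1.5J_0$ of Refs. [5,8,9], the threshold is $W_c=2J_0$. Part (a) excludes a power law in $\tau$ below this value, and part (b) excludes anything faster above it. This is consistent with Ref. [8], where the power-law fit is clearly preferred for $W\ge2J_0$ and is inconclusive at weak disorder. Part (c) proves the length predicted in Ref. [9] as a lower bound. It also suggests why short rings show a larger apparent threshold.

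***Dressed Fermi seas.*** Both sides of the transition use an almost conserved version of the Fermi projector. It plays the role of the superadiabatic projectors of Ref. [11], in a form whose locality is easy to see.

Let $\mu(s)$ be a real trigonometric polynomial such that $h(s)=H_V(s)-\mu(s)$ has a uniformly bounded inverse, on a ring or on $\mathbb Z$. Let $P$ project on $h<0$. Write $h_u=h(\omega t-\omega u)$, and let $U_u$ be the propagator of $h$ from time $t-u$ to time $t$, so that $\partial_uU_u=-iU_uh_u$. For $1\le N\le1/\omega$ define the $\tau$-periodic operator

$$
\rho(t)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\frac{du}{u}\,e^{-u^2/N}U_u .\tag{5}
$$

We write $\approx$ for equality up to $Ce^{-cN}$ in norm. The constants depend on $V$ only through $W$ and the bound on $h^{-1}$.

**Lemma 1.**

1. *$\partial_t\rho+i[H_V,\rho]\approx0$.*
2. *Two curves $\mu,\tilde\mu$ that lie in the same gap for every $s$ give $\rho\approx\tilde\rho$.*
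3. *If $\mu$ is below the spectrum then $\rho\approx0$. If it is above, then $\rho\approx1$.*
4. *Let $R=\lceil C_1N\rceil$ with $C_1$ large. Entries of $\rho$ with $|x-y|\ge R$ are $\approx0$. Changing $V$ at distance at least $R$ from $x$ changes row $x$ of $\rho$ by $\approx0$.*
5. *$\|\rho-P\|\le C/N$.*

*Proof.* By a Neumann series, $\|h^{-1}\|\le C_0$ on a strip $|\mathrm{Im}\,s|\le\kappa$. Let $F(u)=e^{-u^2/N}B(u)$, with $B$ analytic and bounded for $|\mathrm{Im}\,u|\le\kappa N$. Integration by parts gives

$$
\int U_uF\,du=\int U_u\,\mathcal LF\,du,\qquad \mathcal LF=-i\partial_u(h_u^{-1}F).
$$

In the norms $\|F\|_y=\sup_{|y'|\le y}\int\|F(u+iy')\|\,du$, Cauchy's estimate gives $\|\mathcal LF\|_{y-eC_0}\le e^{-1}\|F\|_y$. Iterating from $y=\varepsilon N$, with $\varepsilon\le\kappa$,

$$
\Big\|\int U_uF\,du\Big\|\le C\sqrt N\,e^{[\varepsilon^2-\varepsilon/(eC_0)]N}\sup\|B\| .\tag{6}
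$$

This is $\approx0$ for small $\varepsilon$.

For item 1, note that $\partial_tU_u+i[H_V,U_u]=iU_u(h_u-h_0)$, and take $B=(h_u-h_0)/u$.

For item 2, differentiate (5) along the segment from $\mu$ to $\tilde\mu$, and take $B=u^{-1}\int_{t-u}^t(\tilde\mu-\mu)\,dt'$.

For item 3, move $\mu$ away from the spectrum by a constant $m$. Then $C_0\le C/(1+m)$ on a fixed strip, so (6) gives $\|\partial_m\rho\|\le Ce^{-cN(1+m)}$. As $m\to\infty$, $\rho$ tends to 0 or 1 by Dirichlet's integral and the Riemann–Lebesgue lemma.

For item 4, Gronwall's inequality with an exponential weight gives $|\langle x|U_u|y\rangle|\le e^{C|u|-|x-y|}$. By Duhamel's formula, changing potentials or deleting bonds at distance at least $R-1$ changes row $x$ of $U_u$ by at most $C|u|e^{C|u|-R}$. In (5) this contributes at most $Ce^{CN-R}$.

For item 5, take $z>0$ and integrate by parts three times on each half-line $\pm u>0$, with $h_u\mp iz$ in place of $h_u$. Derivatives of $h_u$ are $O(1/N)$, and the Gaussian has zero slope at $u=0$. Hence

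$$
\int\mathrm{sgn}(u)\,e^{-z|u|-u^2/N}U_u\,du=\frac{-2ih_0}{h_0^2+z^2}+O\big(N^{-1}(1+z)^{-3}\big).
$$

Integration over $z$ gives $\rho=\frac12-\frac12\,\mathrm{sgn}\,h_0+O(1/N)$. ∎

***Quasienergies and quantization.*** We first prove (3) under the hypothesis

$$
H_0(s)^2-V^2\ge\gamma>0\quad\text{for all }s,\theta,\tag{7}
$$

where $H_0$ is the clean Hamiltonian. It implies $\|H_0\psi\|-\|V\psi\|\ge c\|\psi\|$. So $H_{\lambda V}$ has a uniform gap at zero for $0\le\lambda\le1$. With $\mu=0$, the projector $P$ is therefore the half-filled ground state, and its Chern number on the $(s,\theta)$ torus is 1.

Let $\varrho(t)$ be the evolved projector. Items 1 and 5 of Lemma 1, with $N=1/\omega$, give $\|\varrho-P\|\le C\omega$ during $M=\lfloor e^{c/\omega}\rfloor$ cycles. Since both operators are projectors, the blocks of $\varrho-P$ that are diagonal with respect to $P$ are $O(\omega^2)$.

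The off-diagonal part of $\mathrm J$ is $[X,H_V]$, where $X=[\partial_\theta P,P]$. Since $\mathrm J$ has rank two, the Riesz formula for $P$ bounds the trace norms of $X$ and $\partial_sX$ uniformly in $L$. Thus

$$
\mathrm{tr}\,\mathrm J\varrho=\partial_\theta\,\mathrm{tr}(H_VP)+i\,\mathrm{tr}\,X\dot\varrho+O(\omega^2).
$$

The first term has zero $\theta$ average. An integration by parts shows that replacing $\dot\varrho$ by $\dot P$ costs $O(\omega)$ per cycle. Finally, $i\,\mathrm{tr}\,X\dot P=i\,\mathrm{tr}\,P[\dot P,\partial_\theta P]$ is the curvature of Ref. [2]. Therefore

$$
\langle Q_M\rangle_\theta=1+O(\omega).\tag{8}
$$

To reach infinite times we must control nearly degenerate quasienergies. Let $U$ be the one-period propagator, and let $\mathcal J=iU^\dagger\partial_\theta U$ be the charge transported in one period. Then $\|\mathcal J\|\le C\tau$ and $\|\mathcal J'\|\le C\tau^2$, where primes denote $\partial_\theta$. The eigenphases $\varphi_\alpha=\tau\epsilon_\alpha$ and the eigenvectors can be chosen analytic in $\theta$ [12]. Perturbation theory gives

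$$
\varphi_\alpha'=\mathcal J_{\alpha\alpha},\qquad
\varphi_\alpha''=(\mathcal J')_{\alpha\alpha}+{\sum_\nu}^{*}|\mathcal J_{\alpha\nu}|^2\cot\frac{\varphi_\alpha-\varphi_\nu}2 .
$$

A star omits pairs with equal eigenvalues.

Let $f$ be the $2\pi$-periodic function equal to $\pi|\varphi|-\varphi^2/2$ on $[-\pi,\pi]$, and put $\Phi(\theta)=\frac12\sum_{\alpha,\nu}f(\varphi_\alpha-\varphi_\nu)$. The function $\Phi$ is periodic and $\Phi'$ jumps only upward. So the regular part of $\Phi''$ has nonpositive average:

$$
\Big\langle\sum_\alpha F_\alpha\varphi_\alpha''-\frac12{\sum_{\alpha,\nu}}(\varphi_\alpha'-\varphi_\nu')^2\Big\rangle_\theta\le0,\qquad
F_\alpha={\sum_\nu}^{*}\frac{df}{d\varphi}(\varphi_\alpha-\varphi_\nu).
$$

Let $d_{\alpha\nu}\in(0,\pi]$ be the distance between two eigenphases on the circle, with $\varphi_\alpha$ ahead of $\varphi_\nu$. The sawtooth $df/d\varphi$ has slope $-1$ and jumps of $+2\pi$. Hence $F_\alpha-F_\nu\ge2\pi-Ld_{\alpha\nu}$, and

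$$
(F_\alpha-F_\nu)\cot(d_{\alpha\nu}/2)\ge4\pi/d_{\alpha\nu}-CL .
$$

Using also $|F_\alpha|\le\pi L$, we obtain

$$
\Big\langle{\sum_{\alpha,\nu}}^{*}\,|\mathcal J_{\alpha\nu}|^2/d_{\alpha\nu}\Big\rangle_\theta\le CL^2\tau^2 .
$$

Summing the geometric series over cycles gives

$$
|Q_M-Q_d|\le{\sum_{\alpha,\nu}}^{*}|P_{\nu\alpha}|\,|\mathcal J_{\alpha\nu}|\,\min\Big(1,\frac{\pi}{Md_{\alpha\nu}}\Big).
$$

By Cauchy–Schwarz, $\langle|Q_M-Q_d|\rangle_\theta\le CL^{3/2}\tau M^{-1/2}$. This is $O(\omega)$ for $L\le M^{1/4}$. Together with (8) and (2), it proves (3).

It remains to check (7). With $S$ the twisted shift by one site,

$$
H_0^2=\Delta^2+(J_1-J_2)^2+J_1J_2(1+S^2)^\dagger(1+S^2)\ge W_c^2/4 .\tag{9}
$$

So (7) always holds when $W<W_c$, which proves (a).

For (c) we use the standard Lifshitz argument [13]. Cut each sublattice into arcs of between $l$ and $2l$ sites. By Hoeffding's inequality, with probability at least $1-Le^{-l/8}$ every arc has $|V_y|\le W/4$ on at least a quarter of its sites.

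On an arc, put $\mathcal D=\sum(|\psi_{x+2}|-|\psi_x|)^2$. Then $|\psi_x|^2\le2|\psi_y|^2+4l\mathcal D$ for any two of its sites. Averaging over the sites $y$ just described and summing over $x$ gives

$$
\sum|\psi_x|^2\le C\sum(W^2/4-V_x^2)|\psi_x|^2+8l^2\mathcal D .
$$

The sum of $\mathcal D$ over all arcs is at most $\|(1+S^2)\psi\|^2$. By (9),

$$
H_0^2-V^2\ge c\,l^{-2}-(W^2-W_c^2)/4,
$$

with $c$ independent of $W\ge W_c$. Taking $l$ to be a small multiple of $(W-W_c)^{-1/2}$ gives (7) and proves (c).

***From the empty band to the full band.*** To prove (b) we build a stretch of chain that is everywhere locally insulating, while its filling rises from zero to one. This section and the next concern the instantaneous Hamiltonian on $\mathbb Z$ and do not involve $\omega$. All potentials satisfy $\sup|V_x|<W/2$, and all periods and translations are even.

An *insulator* is a pair $(V,\mu)$ in which $\mu(s)$ is continuous, periodic, and outside the spectrum of $H_V(s)$ for every $s$. A *crystal* is an insulator with periodic $V$; only the gap containing $\mu$ matters. The *empty* and *full* crystals have $V=0$, with $\mu$ below and above the spectrum.

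A *junction* between two crystals is an insulator whose potential agrees with translates of theirs on a left and a right half-line, and whose $\mu$ lies in both gaps. Two crystals are *linked* if finite sequences of junctions lead from each to the other. This is an equivalence relation.

For period $p$, let $T(s,E)\in SL_2(\mathbb R)$ be the transfer matrix $(\psi_0,\psi_1)\mapsto(\psi_p,\psi_{p+1})$. In a gap it has two distinct eigenlines, belonging to the solutions that decay to the left and to the right. As $s$ runs through the cycle, they trace loops of equal degree in $\mathbb{RP}^1$. We call this degree the *winding* of the crystal. It is a known form of the Chern number [14].

For each $k\in(0,\pi)$, the equation $\mathrm{tr}\,T=2\cos k$ has $p$ simple roots $E_1<\dots<E_p$. There is one in each band, and each is strictly monotone in $k$ [15]. We call a curve $s\mapsto E_j(s;V,k)$ a *track*. A crystal *covers* a track if it has zero winding and its gap contains the track for all $s$.

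**Lemma 2.** *If some half-filled crystal has zero winding, then the empty and full crystals are linked.*

*Proof. Step 1: every track is covered.* On a track $T$ has no real eigenline, so $T_{12}\ne0$. Add a small potential $v$, of the sign of $T_{12}$, on the sites $np\mathbb Z$. The new transfer matrix is

$$
\tilde T=\begin{pmatrix}1&0\\ v/J_2&1\end{pmatrix}T^n .
$$

On the track with parameter $k'$ it satisfies

$$
\tilde T_{12}=T_{12}\frac{\sin nk'}{\sin k'},\qquad \mathrm{tr}\,\tilde T=2\cos nk'+\frac{v}{J_2}\tilde T_{12}.
$$

There is $\varepsilon>0$ such that the trace exceeds 2 for all $s$ whenever $|k'-k|<\varepsilon$ and $nk'\in(0,\varepsilon)$ modulo $2\pi$. Then $\tilde T_{12}\neq0$, so the eigenlines avoid $[0:1]$ and the winding is zero.

If $k/\pi$ is irrational, some $n$ works with $k'=k$. Otherwise choose $nk\in2\pi\mathbb Z$. All tracks with $k<k'<k+\varepsilon/n$ then lie in one gap, and adding a small constant of suitable sign to the new potential brings the track $k$ into it.

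*Step 2: two crystals covering the same track are linked.* Both also cover the tracks with $k'$ in a closed interval around $k$. Put the first crystal on $x\le0$, then $n$ periods of $V$, then the second crystal translated by $np$.

On these tracks the resulting operator has no essential spectrum, by Weyl's theorem. It has an eigenvalue exactly when $T^n\ell_1=\ell_2$. Here $\ell_1$ is the left-decaying line of the first crystal and $\ell_2$ is the right-decaying line of the second.

Write $T=O\mathcal R_{\pm k'}O^{-1}$, where $\mathcal R$ is a rotation and $O(s,k')$ is smooth and upper triangular with positive diagonal. Such matrices form a contractible set. So the lines $O^{-1}\ell_i$ have degree zero, and have smooth periodic angles $\vartheta_i(s,k')$. The eigenvalue condition becomes

$$
\Theta(s,k'):=\pm nk'+\vartheta_1-\vartheta_2\in\pi\mathbb Z .
$$

For large $n$, $\Theta$ is strictly monotone in $k'$, and some fixed value in $\pi/2+\pi\mathbb Z$ is attained at every $s$. This defines a continuous periodic $k'(s)$. The curve $\mu(s)=E_j(s;V,k'(s))$ makes the potential a junction. The same argument applies in the opposite order.

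*Step 3: each band determines one class.* By Steps 1 and 2, each track determines a class of linked crystals. Being covered by a given crystal is an open condition on $(V,k)$. The $p$-periodic potentials form a connected set, so the class depends only on $p$ and $j$. Call it $\mathcal C(p,j)$.

At $V=0$, tracks of period $p$ are also tracks of period 2. Hence $\mathcal C(p,j)=\mathcal C(2,1)$ for $j\le p/2$, and $\mathcal C(p,j)=\mathcal C(2,2)$ for $j>p/2$.

*Step 4: a crystal of zero winding belongs to the class of each adjacent band.* For small $b>0$, a potential step links $(V,\mu)$ to $(V-b,\mu)$, which also has zero winding. The gap of the shifted crystal contains the top edge of the original band below $\mu$, so it covers the tracks near that edge. For the band above, use $V+b$.

The empty and full crystals have zero winding. Indeed, a decaying solution with $\psi_0=0$ would give a half-line eigenvalue outside the convex hull of the spectrum. These crystals therefore lie in $\mathcal C(2,1)$ and $\mathcal C(2,2)$, respectively. A half-filled crystal of zero winding lies in both classes. ∎

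***Removing the winding at half filling.*** This is where $W_c$ enters.

**Lemma 3.** *Under the hypotheses of (b), some half-filled crystal has zero winding.*

*Proof.* Work at $E=0$. The transfer matrix of a clean cell is

$$
T_0=-\frac1{J_1J_2}\begin{pmatrix}J_2^2&-J_2\Delta\\-J_2\Delta&J_1^2+\Delta^2\end{pmatrix}
=-\mathcal R_\chi\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}\mathcal R_\chi^{-1}.
$$

Here $\lambda>1$ increases with $\Delta^2$, and $2\chi=\arg[(J_2-J_1-i\Delta)(J_2+J_1-i\Delta)]$. So the clean winding is 0 for a trivial cycle, which settles that case, and $\pm1$ for the topological one.

A staggered potential shifts $\Delta$ by a constant, and this removes the winding if $W/2>\Delta_0$. It remains to treat $W/2>2\delta_0$.

Take any potential on the sites $1,\dots,q$, with $q$ even and transfer matrix $Y$. Extend it with period $2q$ by $V_{2q+1-x}=-V_x$. The map $\psi_x\mapsto(-1)^x\psi_{2q+1-x}$ anticommutes with $H_V$, so the bands are symmetric about zero. Applied to zero-energy solutions, this map gives $Y\Omega T=\Omega Y$, where $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $T=Y^{\mathsf T}Y$. It suffices to arrange that $\|Y(s)\|>1$ for all $s$, and that the top eigenline of $Y^{\mathsf T}Y$ has degree zero.

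We use $n$ cells with $\Delta$ shifted to $\Delta-u$, then $m$ cells with constant potential $v$, then $n$ cells with $\Delta+u$. Let $D$ be the transfer matrix of the middle part, and label the two outer parts by $\mp$. Set

$$
\mathcal R_{\chi_+}^{-1}D\,\mathcal R_{\chi_-}=\begin{pmatrix}a&b\\ a'&b'\end{pmatrix}.
$$

Then $Y=\mathcal R_{\chi_+}Z\,\mathcal R_{\chi_-}^{-1}$, with

$$
Z=\begin{pmatrix}a(\lambda_+\lambda_-)^n&b(\lambda_+/\lambda_-)^n\\ a'(\lambda_-/\lambda_+)^n&b'(\lambda_+\lambda_-)^{-n}\end{pmatrix}.\tag{10}
$$

We choose $m$ and $v$ at $u=0$. At $s=\pm\pi/2$ the matrix $T_0$ is diagonal.

- At $s=\pi/2$ we have $a=D_{22}$. Its zeros in $v$ are simple, and they are the eigenvalues of the clean open chain $1,\dots,2m$. This chain has $m$ dimers, with the strong bond $J_+=J_0+\delta_0$ at both ends and weak bonds $J_-=J_0-\delta_0$ between dimers.
- At $s=-\pi/2$ we have $a=D_{11}$. Its zeros are the eigenvalues of the chain $2,\dots,2m-1$, which is the same chain with $m-1$ dimers.

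Let $e_m$ be the smallest positive eigenvalue for $m$ dimers. Then $e_m^2$ is the lowest eigenvalue of the $m\times m$ tridiagonal matrix with diagonal $(J_+^2+J_-^2,\dots,J_+^2+J_-^2,J_+^2)$ and off-diagonal entries $J_+J_-$. Strict interlacing gives $e_m<e_{m-1}$. An alternating trial vector gives $\lim e_m\le J_+-J_-=2\delta_0$.

Fix $m\ge2$ with $e_m<W/2$, and fix $v_0<W/2$ slightly above $e_m$. On $0\le v\le v_0$, the entry $a$ then has one simple zero at $s=\pi/2$ and none at $s=-\pi/2$. At $v=0$ it never vanishes.

The line $[a:b]$ is continuous on the two rectangles given by $\pm\Delta(s)\ge0$ and $0\le v\le v_0$. Its signed number of passages through $[0:1]$ around the boundary of each rectangle is therefore zero. It follows that at $v=v_0$ this number is $+1$ on one half-cycle and $-1$ on the other. Both values persist for small $u\ne0$ of either sign, since $a\ne0$ at the endpoints.

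Fix such a $u$ and let $n\to\infty$ in (10).

- On the half-cycle $u\Delta\ge0$ we have $\lambda_+\ge\lambda_-$, with equality only at the endpoints, where $a\neq0$. So the first row of $Z$ diverges uniformly and the second row stays bounded. The top eigenline of $Z^{\mathsf T}Z$ is uniformly close to $[a:b\lambda_-^{-2n}]$.
- On the other half-cycle the first column diverges uniformly and the second column stays bounded. The top eigenline is uniformly close to $[1:0]$.

Thus for large $n$ the gap is open throughout the cycle. The rotation $\mathcal R_{\chi_-}$ contributes the clean winding, and $Z$ adds the passage number of the half-cycle $u\Delta\ge0$. For one sign of $u$ the two cancel. ∎

***Rare barriers.*** Lemmas 2 and 3 give crystals $X_0,\dots,X_r$, running from empty to full, with a junction $(V_i,\mu_i)$ between $X_{i-1}$ and $X_i$. By uniform approximation, we may take each $\mu_i$ to be a trigonometric polynomial. These finitely many objects do not depend on $\omega$, so their gaps survive perturbations of a fixed size.

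**Lemma 4.** *There is $\eta>0$ with the following property. For $1\le N\le1/\omega$ there are an interval $B$ of at most $CN$ sites and a potential $V^N$ on it, with $|V^N|\le W/2-\eta$. Whenever $|V-V^N|\le\eta$ on $B$, the open chain $B$ has a smooth $\tau$-periodic operator $\rho$ such that*

$$
\partial_t\rho+i[H_V,\rho]\approx0,\qquad \Pi_x\rho=0,\qquad\rho\,\Pi_y=\Pi_y .\tag{11}
$$

*Here $\Pi_x$ projects on site $x$, and $x$ and $y$ are any of the first six and last six sites.*

*Proof.* Take $R\ge10$ as in Lemma 1. Place the junctions in order, separated by stretches of the crystals $X_i$ of length $6R+O(1)$. Call the result $V^N$. Let $x_i$ be the midpoint of the stretch of $X_i$, and set $B=[x_0-2R,x_r+2R]$.

Put $\delta V=V-V^N$ on $B$, and $\delta V=0$ elsewhere. For small $\eta$, adding $\delta V$ leaves every junction uniformly gapped. It also leaves $\mu_i$ and $\mu_{i+1}$ uniformly inside one gap of $X_i$.

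Let $\rho_i$ be the operator (5) for the suitably translated junction $(V_i+\delta V,\mu_i)$. Put $\rho_0=0$ and $\rho_{r+1}=1$. By item 4 of Lemma 1, rows $x_i$ and $x_i+1$ of the adjacent junction operators can be computed with the potential of $X_i$ plus $\delta V$. By items 2 and 3, these rows of $\rho_i$ and $\rho_{i+1}$ agree up to $Ce^{-cN}$.

Define row $x$ of $\rho$ to be that of $\rho_i$ when $x_{i-1}<x\le x_i$, with $x_{-1}=-\infty$ and $x_{r+1}=\infty$. Delete all entries with $|x-y|>R$. The last two identities in (11) then hold exactly.

Because the hopping is nearest-neighbor, each entry of $\partial_t\rho+i[H_V,\rho]$ with $|x-y|\le R$ agrees with the corresponding entry for some $\rho_i$, up to $Ce^{-cN}$. It is $\approx0$ by item 1. The remaining entries are $\approx0$ by item 4. There are $O(N^2)$ entries, so the norm bound follows after reducing $c$. ∎

We call such an interval a *barrier*. Each even translate of $B$ is a barrier with probability $(2\eta/W)^{|B|}\ge e^{-C_2N}$. For $N$ of order $\ln(1/\omega)$, both this probability and the error in (11) are powers of $\omega$.

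***Localization of Floquet states.*** The use of rare barriers to suppress transport goes back to Simon and Spencer [16]. We combine them with the fractional-moment method [17,18].

For an open chain $I$, let $\mathcal K_I=-i\partial_t+H_V$ act on $\tau$-periodic functions. Its eigenvalues are $\epsilon_\alpha+n\omega$. For $E\in[0,\omega)$ put $G_I=(\mathcal K_I-E)^{-1}$. Each block $G_I(x,y)$ acts on the harmonics $|n\rangle=e^{in\omega t}$. All bounds below are uniform in $E$.

We need two averaging estimates. The first rests on spectral averaging [19]: for a self-adjoint $\mathcal K$, a projector $\Pi$ and a unit vector $e$ in its range,

$$
\int dv\,\langle e,1_{\mathcal S}(\mathcal K+v\Pi)e\rangle\le|\mathcal S|.
$$

Let $\mathcal S$ be an $\omega$-periodic set, independent of $V_x$, that fills a fraction $\sigma$ of each period. Take $e$ to be the zeroth harmonic at site $x$. Energies of modulus at most $\Lambda\ge1$ contribute at most $C\Lambda\sigma$ on average. The others contribute at most $C/\Lambda^2$, because $\|\mathcal Ke\|\le C$. Hence, on a chain or a ring,

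$$
\Big[\sum_\alpha p_\alpha(x)1_{\mathcal S}(\epsilon_\alpha)\Big]_{V_x}\le C\sigma^{2/3}.\tag{12}
$$

Summing over $x$ bounds the probability of $\|G_I\|>\Lambda$ by $C|I|(\omega\Lambda)^{-2/3}$ (compare Ref. [10]). Therefore

$$
[\,\|G_I\|^{1/2}]_{av}\le C|I|\,\omega^{-1/2}.\tag{13}
$$

This remains true when the potentials are conditioned to lie in intervals of length $2\eta$.

The second estimate is that, for unit vectors $e,e'$,

$$
\big[\,|\langle e,G_I(x,y)e'\rangle|^{1/4}\big]_{V_x,V_y}\le C .\tag{14}
$$

To see it, shift $V_x$ and $V_y$ by the same amount $v$. The compression $g$ of $G_I$ to these sites becomes $g(1+vg)^{-1}$. Its matrix elements are Stieltjes transforms in $v$ of measures of total variation at most one. By the weak-$L^1$ inequality, such a transform exceeds $\Lambda$ in modulus on a set of measure at most $C/\Lambda$ [20]. This gives (14).

Now define

$$
A(I)=\sum_{n,n'}\big|\langle n|G_I(\min I,\max I)|n'\rangle\big|^{1/4}.
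$$

Let $I=[x,y]$, $I_1=[x,z-1]$ and $I_2=[z'+1,y]$, with $z\le z'$. Two resolvent identities give

$$
G_I(x,y)=G_{I_1}(x,z-1)\,w_{z-1}\,G_I(z,z')\,w_{z'}\,G_{I_2}(z'+1,y).
$$

The outer factors do not depend on $V_z$ or $V_{z'}$. By (14),

$$
[A(I)]_{V_z,V_{z'}}\le C_3\,A(I_1)A(I_2).\tag{15}
$$

For $x\ne y$ we have $(-i\partial_t-E)G_I(x,y)=-\sum_{x'}H_{xx'}G_I(x',y)$, and a similar identity on the right. For $|I|\ge12$, apply each identity five times. This gives the matrix elements in $A(I)$ a decay $(1+|n\omega|)^{-5}(1+|n'\omega|)^{-5}$, so

$$
A(I)\le C\omega^{-2}\max\|G_I(x,y)\|^{1/4},\tag{16}
$$

where $x$ and $y$ range over the first six and last six sites. In particular, (13) gives $[A(I)]_{av}\le C\omega^{-5/2}$ when $|I|=12$.

On a barrier, (11) gives for these sites

$$
\Pi_xG_B\Pi_y=\Pi_x[G_B,\rho]\Pi_y=-\Pi_xG_B[\mathcal K_B,\rho]G_B\Pi_y .
$$

The norm of the right side is at most $Ce^{-cN}\|G_B\|^2$. By (13) and (16), the mean of $A(B)$, given that $B$ is a barrier, is at most $C\omega^{-5/2}e^{-cN}$.

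Let $|I|\ge\ell:=\lceil e^{2C_2N}\rceil$, with $N$ large. Reserve thirteen sites at each end of $I$. Between them choose at least $\ell/(CN)$ even translates of $B$, no two of which touch. The probability that none is a barrier is at most $\exp[-e^{C_2N}/(CN)]$.

Condition on which translates are barriers. If there is one, apply (15) twice to bound $A(I)$ by the product of $A(B)$ and the factors of the two twelve-site ends. The sites averaged in (15) lie outside all the translates, so the conditioning does not affect them. If there is no barrier, apply (15) once to the two ends. In total,

$$
[A(I)]_{av}\le C\omega^{-8}e^{-cN}.
$$

Choose $N=\lceil K_1\ln(1/\omega)\rceil$ with $K_1$ large. Then $\ell\le\omega^{-C}$, and $C_3[A(I)]_{av}\le e^{-1}$ for every $|I|\ge\ell$. Cutting longer intervals into such pieces and iterating (15) gives

$$
[A(I)]_{av}\le Ce^{-c|I|/\ell}\qquad(|I|\ge\ell).\tag{17}
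$$

Return to the ring, with $x$ and $y$ at distance $d>\ell$. Let $I$ be the open chain of sites at distance less than $d$ from $y$, and let $I_\pm$ be the two halves of $I\setminus\{y\}$. A gauge transformation moves the twist outside $I$. The eigenvalue equation on $I$ and one resolvent identity give

$$
\sqrt{p_\alpha(y)}\le\zeta(\epsilon_\alpha)\sum_\pm\sqrt{p_\alpha(y\pm d)},\qquad
\zeta(E)=C\|G_I\|\max_\pm\|G_{I_\pm}(\min I_\pm,\max I_\pm)\| .
$$

We set $\zeta=\infty$ where a resolvent does not exist. The function $\zeta$ is $\omega$-periodic and independent of $V_x$. The last norm is at most $A(I_\pm)^4$. So (13), (17) and Cauchy–Schwarz give

$$
[\zeta^{1/8}]_{av}\le C(d/\omega)\,e^{-cd/\ell}.
$$

Let $\mathcal S=\{E:\zeta(E)>e^{-cd/\ell}\}$. By Markov's inequality, the fraction it fills obeys $[\sigma]_{av}\le C(d/\omega)e^{-7cd/(8\ell)}$. Split the sum defining $\Gamma$ according to whether $\epsilon_\alpha\in\mathcal S$. Since $\sum_\alpha p_\alpha(z)=1$ at every site, Cauchy–Schwarz and (12) yield

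$$
[\Gamma(x,y)]_{av}\le2e^{-cd/\ell}+C[\sigma]_{av}^{1/3}.
$$

For large $K$ this is below $e^{-\omega^Kd}$ when $d\ge\omega^{-K}$. For smaller $d$ we use $\Gamma\le1$. This proves the first bound in (4). The second follows from (2) with two opposite bonds.

Finally, the continuity equation gives $\sup_t|\phi_\alpha(x,t)|^2\le C\tau\sum_{|x'-x|\le1}p_\alpha(x')$. So $\sup_t|\langle x|U(t,0)|y\rangle|$ is at most $C\tau$ times a sum of nine neighboring values of $\Gamma$. At each fixed time the ring propagators converge to that of the infinite chain, and Fatou's lemma gives the last assertion of (b). ∎

***Conclusions.*** The contrast between topological and trivial driving reported in Ref. [5] becomes a sharp transition when the period grows together with the system. It occurs at $W_c=2\min(\Delta_0,2\delta_0)$, where the range of the Floquet states changes from at least exponential to at most polynomial in the period. By part (c), the length on which pumping survives has no finite critical exponent as $W$ decreases to $W_c$.

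The theorem does not assert a delocalized phase at fixed frequency. It makes no claim for $W<W_c$ on rings longer than $e^{c/\omega}$, where Refs. [8,9] expect localization, nor at $W=W_c$. The exponent $K$ is only an upper bound and comes from a compactness argument. Finding its optimal value and its dependence on $W$ remains open.
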